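\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\zb}{\bar\zeta}
\newcommand{\EI}{E_{\rm I}}
\newcommand{\EII}{E_{\rm II}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\aem}{\alpha_{\rm em}}
\newcommand{\as}{\alpha_{\rm s}}

\begin{document}

\title{Photon yield and elliptic flow from gluon fusion and splitting induced by a magnetic pulse of finite duration in relativistic heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the photon yield and elliptic flow coefficient from gluon fusion and splitting in a time-dependent magnetic field, without treating the field as locally constant. At RHIC the pulse is much shorter than the formation time, and it acts through its impulse $Q=e\int B\,dt$. For massless quarks we obtain all the two-gluon one-photon helicity amplitudes in this limit, to all orders in $Q$, as single integrals of elementary functions. It follows that the total yield from a gas of free gluons is independent of the field strength and has $v_2=0$. This yield is dominated by very long formation times. For the photons formed within the lifetime $T$ of the gas we find an explicit spectrum, valid for any pulse shape, with $v_2=1/2$ at the center of the collision and with a yield bounded by a constant times $Q^2T$. For a realistic impulse and gluon multiplicity, the bound is of the order of one percent of the excess measured by PHENIX.
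\end{abstract}

\maketitle

\section{Introduction}\label{I}

The intense magnetic fields of non-central heavy-ion collisions~\cite{Skokov} have been proposed as a way to address the {\it direct photon puzzle}, namely that the measured yield and second harmonic coefficient $v_2$ of direct photons~\cite{PHENIXyield,PHENIXv2} exceed hydrodynamical predictions~\cite{Paquet}. A magnetic field opens new channels and singles out a direction, so it may increase both quantities~\cite{Basar}. Among these channels are gluon fusion, $gg\to\gamma$, and gluon splitting, $g\to g\gamma$, which benefit from the large gluon occupation at early times~\cite{Ayala17}. Ayala {\it et al.}~\cite{Ayala19} computed their contribution using the two lowest Landau levels. They accounted for the decay of the field by adding constant-field rates over time slices of 0.01 fm. Jia, Li and Hou~\cite{Jia} combined the same matrix element with an evolving glasma. The tensor structure of the vertex was later completed in Ref.~\cite{Ayala24}. The most recent calculation~\cite{Ayala26} evaluates the vertex numerically for a constant field of arbitrary strength and reports good agreement with PHENIX data. All these works use the amplitude for a field that never changes.

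The quark loop is the same one that describes photon splitting in QED~\cite{Adler}. Di Piazza, Milstein and Keitel~\cite{DiPiazza} expressed it as a multiple integral for a general plane wave, and it has also been studied in Coulomb fields~\cite{Lee} and in slowly varying fields~\cite{Gies}. It is known from other QED processes that the locally constant approximation fails when the formation time exceeds the pulse duration~\cite{Podszus,IldertonNote}. Closed results for impulsive plane waves exist for tree-level processes and for the two-point function~\cite{IldertonShort,Impulsive}.

In this work we remove the constant-field assumption from the calculation of the yield and $v_2$. We keep the free on-shell gluon gas of Refs.~\cite{Ayala19,Ayala26}, and we work at order $\aem\as^2$ and at leading order in the emission angles. We evaluate the massless three-point amplitudes for a short pulse to all orders in the field, Eqs.~(\ref{hplus})--(\ref{helicities}). To our knowledge these expressions are new. They lead to a field-independent and azimuthally symmetric total yield, Eq.~(\ref{Wtotal}). For the photons that are formed while the gas exists we obtain the spectrum for any pulse shape, Eq.~(\ref{hardyield}), and an upper bound, Eq.~(\ref{bound}).

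The paper is arranged as follows: In Sec.~\ref{II} we write the yield and $v_2$ for an arbitrary time profile. In Sec.~\ref{III} we carry out the loop integration for a short pulse. In Sec.~\ref{IV} we compute the impulse delivered by the nuclei as a function of centrality. In Sec.~\ref{V} we present the results and compare with the measured excess. Section~\ref{VI} contains the summary and conclusions.

\section{Photon yield and second harmonic coefficient for a time-dependent field}\label{II}

Let $B(t)\geq0$ be the field at the middle of the interaction region, $\hat{\bf z}$ the beam direction and $\hat{\bf b}$ the direction of the impact parameter. We take the fields to be uniform over the plane transverse to the beam, with no electric field at $z=0$. The source-free Maxwell equations then give
\be
{\bf B}=\tfrac12\left[B(t-z)+B(t+z)\right]\hat{\bf z}\times\hat{\bf b},\qquad
{\bf E}=\tfrac12\left[B(t-z)-B(t+z)\right]\hat{\bf b}.
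\ee
Consider a charge $e$ that moves at midrapidity along the unit vector ${\bf n}$, at an angle $\phi$ to the reaction plane. It feels the transverse force ${\bf K}(t)=e({\bf E}_\perp+{\bf n}\times{\bf B})$. From now on ``transverse'' refers to ${\bf n}$. The transform $\tilde{\bf K}(\nu)=\int dt\,e^{i\nu t}{\bf K}(t)$ satisfies
\be
\tilde{\bf K}(0)=Q\cos\phi\,\hat{\bf z},\qquad
|\tilde{\bf K}(\nu)|^2=\tfrac12|e\tilde B(\nu)|^2\left[1+\cos2\phi\cos2\nu z\right],\qquad
Q\equiv e\int dt\,B(t).
\label{force}
\ee

Both channels involve a parent boson, labeled 0, with energy $\omega_0$, and two daughters, labeled 1 and 2. The daughters carry energy fractions $x$ and $\xb\equiv1-x$ and transverse momenta $\pm\bm\kappa$. The parent is the photon for fusion and a gluon for splitting. The field supplies the energy
\be
\nu=\frac{\kappa^2}{2x\xb\omega_0},
\ee
and $1/\nu$ is the formation time. We assume that $\kappa$ and $Q$ are small compared with the three energies. Accordingly, gluon energies are restricted to lie above a cutoff $\omega_c\gg Q$. A soft cutoff is also needed in the constant-field calculation~\cite{Jia}. Across a quark pair of size $1/\kappa$, a field component of frequency $\nu$ changes by a relative amount $\nu/\kappa\ll1$. The pair therefore sees only ${\bf K}(t)$, as in the usual quasiclassical approximation~\cite{BKS}.

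We use light-front perturbation theory~\cite{KogutSoper} and set $\omega_0=1$ in intermediate steps. A quark with longitudinal momentum $\ell$ and transverse kinetic momentum $\bm\pi$ has the two-component Hamiltonian
\be
{\cal H}=\Pi(\bm\pi)\frac{1}{2\ell}\Pi(\bm\pi)+A_-,\qquad
\Pi(\bm\pi)=\bm\sigma\cdot\bm\pi+m\sigma_3 .
\ee
An antiquark is a hole with $\ell<0$. The external field is included exactly by writing $\bm\pi={\bf p}+{\bf Q}_f(t)$, with ${\bf Q}_f(t)=q_f\int_{-\infty}^t{\bf K}\,dt'$ and $q_f$ the quark charge in units of $e$. A free boson with polarization $\bm\epsilon_i$ and transverse velocity ${\bf v}_i$ has $A_-={\bf v}_i\cdot\bm\epsilon_i$. Expanding ${\cal H}$ in the boson fields and omitting the couplings, we find the vertex for $\ell\to\ell'$ and the contact term
\be
V_i=-\frac12\left[\frac{\Pi({\bf P}_i)\,\bm\sigma\cdot\bm\epsilon_i}{\ell'}
+\frac{\bm\sigma\cdot\bm\epsilon_i\,\Pi({\bf P}_i)}{\ell}\right],\qquad
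C_{ji}=\frac{\bm\sigma\cdot\bm\epsilon_j\,\bm\sigma\cdot\bm\epsilon_i}{2\ell_{\rm mid}} .
\label{vertices}
\ee
Here ${\bf P}_i=\bm\pi-\ell{\bf v}_i$, and $\ell_{\rm mid}$ is the momentum of the line between bosons $i$ and $j$.

Suppose that the parent creates an antiquark with fraction $y$ and a quark with fraction $\yb\equiv1-y$ at time $t_0$. The quark emits daughter 1 at $t_1$, and the pair annihilates into daughter 2 at $t_2$. We write
\be
y=\xb\zeta,\qquad \zb=1-\zeta,\qquad \xi=\xb-y=\xb\zb,\qquad 0<\zeta<1 .
\ee
The three lines have $\ell=-y,\ \yb,\ \xi$. The momenta at the vertices and the energies of the two intermediate states are
\begin{gather}
{\bf P}_0=\bm\pi,\qquad {\bf P}_1=\bm\pi-\frac{\yb}{x}\bm\kappa,\qquad {\bf P}_2=\bm\pi-\zeta\bm\kappa,\nonumber\\
\EI=\frac{P_0^2+m^2}{2y\yb},\qquad
\EII=\nu+\frac{\xb\,(P_2^2+m^2)}{2y\xi}.
\end{gather}
With $\Phi=\nu t_2-\int_{t_0}^{t_1}\EI\,dt-\int_{t_1}^{t_2}\EII\,dt$, this ordering contributes
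\begin{align}
G[{\bf Q}_f]=\int_0^{\xb}\!dy\int d^2p\,\Big\{&(-i)^3\!\!\int_{t_0<t_1<t_2}\!\!\tr[V_2V_1V_0]\,e^{i\Phi}\nonumber\\
&+(-i)^2\!\!\int_{t_0<t_1=t_2}\!\!\tr[C_{21}V_0]\,e^{i\Phi}
+(-i)^2\!\!\int_{t_0=t_1<t_2}\!\!\tr[V_2C_{10}]\,e^{i\Phi}\Big\}.
\label{G}
\end{align}
A Pauli-Villars regulator is understood. Emission from the antiquark, together with the contact terms for which $\ell_{\rm mid}<0$, follows by charge conjugation. The complete loop is then
\be
{\cal M}_f=G[{\bf Q}_f]-G[-{\bf Q}_f]+(1\leftrightarrow2)\equiv\frac{2\sqrt2\,\pi x\xb}{\kappa}\,{\cal A}_f .
\label{Mf}
\ee
For a plane wave, this is a light-front form of the amplitude studied in Ref.~\cite{DiPiazza}.

The color trace is $\delta^{AB}/2$ whichever boson is the photon. In a volume ${\cal V}$ the transition amplitude is therefore $\tfrac12eg^2\delta^{AB}\sum_fq_f{\cal M}_f/[(2\pi)^3(8x\xb\omega_0{\cal V})^{1/2}]$. Notice that the flavors add coherently. We square this amplitude, multiply by the number of final states ${\cal V}\omega_0\,dx\,d^2\kappa/(2\pi)^3$, and sum over all colors and polarizations. The probability per unit $x$ is
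\be
W(x)=\frac{\aem\as^2}{4\pi^4}\,x\xb\sum_{\rm pol}\int\frac{d^2\kappa}{\kappa^2}\Big|\sum_fq_f{\cal A}_f\Big|^2 .
\label{W}
\ee
By time reversal, fusion is described by the same function for the reversed pulse, which we call $W^R$. In both limits evaluated below, $W^R=W$. For a gluon occupation number $n$, the spectrum of photons with energy $\omega$ is
\be
\omega\frac{dN}{d^3q}=\frac{{\cal V}\omega}{(2\pi)^3}\int dx\left\{\frac12W^R\,n(x\omega)\,n(\xb\omega)
+\frac{W}{x^3}\,n\!\left(\frac{\omega}{x}\right)\left[1+n\!\left(\frac{\xb\omega}{x}\right)\right]\right\},
\label{yield}
\ee
where $W$ is averaged over $z$. The parent energy is $\omega$ in the first term and $\omega/x$ in the second. The distribution $n$ is evaluated at midrapidity and only needs to be symmetric about the beam axis. The coefficient $v_2(\omega)$ is the average of $\cos2\phi$ over this spectrum. In particular,
\be
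W\propto|\cos\phi|^{\gamma}\quad\Longrightarrow\quad v_2=\frac{\gamma}{\gamma+2}.
\label{v2gamma}
\ee

To see when the field can be treated as locally constant, take $m=0$, $z=0$ and a pulse of fixed shape and duration $\tau$. Rescale all times in Eq.~(\ref{G}) by $\tau$ and all transverse momenta by $\sqrt{\omega_0/\tau}$. The field then enters $W$ only through $\lambda\cos\phi$, where
\be
\lambda=Q\sqrt{\tau/\omega_0}\,.
\label{lambda}
\ee
A sum over time slices is proportional to $\tau$ at fixed $B$. Since $\lambda\propto B\tau^{3/2}$, such a sum requires $W\propto|\lambda\cos\phi|^{2/3}$, which corresponds to $v_2=1/4$. This agrees with the cube-root growth of the constant-field amplitudes~\cite{DiPiazza}. The associated formation time is $[\omega_0/(eB)^2]^{1/3}\sim\tau\lambda^{-2/3}$. The slices are thus independent only if $\lambda\gg1$. We show in Sec.~\ref{IV} that the collision is in the opposite regime.

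\section{Short-pulse amplitudes to all orders in the field}\label{III}

We now take $\lambda\to0$ at fixed $Q$, so that ${\bf Q}_f(t)$ becomes a step of height ${\bf Q}_f=q_fQ\cos\phi\,\hat{\bf z}$. The corrections can be estimated by power counting. A vertex that lies inside the pulse replaces an energy denominator by $\tau$. The part of the resulting integrand that is odd in ${\bf Q}_f$ contributes $O(Q\tau/\omega_0)$ to ${\cal M}_f$, up to logarithms. The leading term is $O(1/Q)$ for $\kappa\sim Q$, so the relative correction is $O(\lambda^2)$. Away from $z=0$, $\tau$ is replaced by $\tau+|z|$.

If all vertices lie on one side of the step, ${\bf Q}_f$ is removed by a shift of ${\bf p}$ in the regulated integral, and the term cancels in Eq.~(\ref{Mf}). In the other terms the time integrals give
\begin{align}
G=\int dy\,d^2p\,\bigg\{&\frac{\tr[V_2V_1V_0']}{(\nu-\EII)(\nu-\EI+i0)(-\EI')}
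+\frac{\tr[V_2'V_1V_0]}{(\nu-\EII')(-\EII)(-\EI)}\nonumber\\
&+\frac{\tr[C_{21}V_0']}{(\nu-\EI+i0)(-\EI')}
+\frac{\tr[V_2'C_{10}]}{(\nu-\EII')(-\EII)}\bigg\}.
\label{Gstep}
\end{align}
Unprimed quantities are evaluated at $\bm\pi={\bf p}$. The quantities $V_0'$ and $\EI'$ are evaluated at ${\bf p}-{\bf Q}_f$, and $V_2'$ and $\EII'$ at ${\bf p}+{\bf Q}_f$. The integrand falls as $p^{-3}$, so the regulator can be removed.

We set $m=0$, as in Ref.~\cite{Ayala19}, and write transverse vectors as complex numbers with $\kappa$ real and positive. We call a boson $\pm$ if its vertex contains $\bm\epsilon=(1,\mp i)/\sqrt2$, and define $P^{(+)}=P^*$ and $P^{(-)}=P$. Equation~(\ref{vertices}) becomes
\be
V^{(+)}=-\frac{P^*}{\sqrt2}\,{\rm diag}\Big(\frac1{\ell'},\frac1\ell\Big),\qquad
V^{(-)}=-\frac{P}{\sqrt2}\,{\rm diag}\Big(\frac1{\ell},\frac1{\ell'}\Big).
\ee
The contact term is ${\rm diag}(1,0)/\ell_{\rm mid}$ for $(i,j)=(+,-)$ and ${\rm diag}(0,1)/\ell_{\rm mid}$ for $(-,+)$. It vanishes for equal signs. It is enough to treat at most one minus sign, since the other four amplitudes follow by reflection, $u\to u^*$ in the notation below. The trace is
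\be
\tr[V_2V_1V_0]=\frac{\rho\,P_0^{(\pm)}P_1^{(\pm)}P_2^{(\pm)}}{2\sqrt2\,y\yb\xi},
\ee
where $\rho=2$ if there is no minus sign, and otherwise $\rho=\ell/\ell'+\ell'/\ell$ at the minus vertex.

Let us define
\be
u=\frac{Q_f}{\kappa},\qquad c_a=\frac{\yb}{x},\qquad c_b=-\frac{\zb}{x},\qquad c_a+c_b=\zeta .
\ee
The denominators that contain $\nu$ can be written as $\EI-\nu=(|P_0|^2-\zeta c_a\kappa^2)/(2y\yb)$ and $\EII=\xb(|P_2|^2-\zeta c_b\kappa^2)/(2y\xi)$. We substitute $P_0=\kappa p$ in the first and third terms of Eq.~(\ref{Gstep}), and $P_2=-\kappa p$ in the second and fourth. The first two terms then involve the same integral,
\be
J^{\lambda_i\lambda_1\lambda_k}(c)=\int\frac{d^2p}{\pi}\,
\frac{(p-u)^{(\lambda_i)}(p-c)^{(\lambda_1)}(p-\zeta)^{(\lambda_k)}}{|p-u|^2\,|p-\zeta|^2\,(|p|^2-\zeta c-i0)},
\ee
with $(i,k)=(0,2)$ for $c=c_a$ and $(i,k)=(2,0)$ for $c=c_b$. Collecting the factors, $G=2\sqrt2\,\pi x\xb\,h(u)/\kappa$, where
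\be
h(u)=\int_0^1d\zeta\left\{-\xb\zeta^2\rho\left[c_aJ(c_a)+c_bJ(c_b)\right]+\frac{s_aL_a+s_bL_b}{xu}\right\}.
\label{hgen}
\ee
The last term comes from the contact vertices and is absent for $(+++)$. It uses Eq.~(\ref{I1}) below, where $L_{a,b}$ are defined. The coefficients are
\be
\begin{array}{c|ccc}
\text{minus boson}&\rho&s_a&s_b\\ \hline
0&-(y^2+\yb^2)/(y\yb)&0&-\zeta^2\xi/\yb\\
1&(\yb^2+\xi^2)/(\yb\xi)&-y\yb^2/\xi&y\zb^2/\yb\\
2&-(y^2+\xi^2)/(y\xi)&y^2\yb/\xi&0
\end{array}
\ee

The integrals $J$ are elementary when the angle is integrated first. A geometric expansion shows that the angular average of $p^{*k}/(p-w)$ is $-\theta(|w|-|p|)\,|p|^{2k}/w^{k+1}$. Similarly, the average of $1/[(p-u)(p^*-\zeta)]$ equals $1/(|p|^2-u\zeta)$ when $|p|$ exceeds both $|u|$ and $\zeta$. It has the opposite sign when $|p|$ is below both, and it vanishes in between. With $d\mu=d^2p/[\pi(|p|^2-\zeta c-i0)]$, the radial integrations give
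\be
\int\frac{d\mu}{p-w}=-\frac{L(w)}{w},\qquad
\int\frac{p^*d\mu}{p-w}=-\frac{w^*}{w}-\frac{\zeta cL(w)}{w^2},\qquad
\int\frac{d\mu}{(p-u)(p^*-\zeta)}=\frac{R}{\zeta(u-c)},
\label{I1}
\ee
where
\be
L(w)=\ln\Big(1-\frac{|w|^2}{\zeta c+i0}\Big),\qquad
R=\ln\frac{(|u|^2-\zeta c-i0)(1-\zeta/c)}{|u-\zeta|^2}.
\ee
We abbreviate $L=L(u)$ and $l=L(\zeta)$, and attach the label $a$ or $b$ according to the value of $c$. Explicitly, $l_a=-l_b=\ln(\zb/\yb)$ and
\begin{align}
L_a&=\ln\Big(1-\frac{x|u|^2}{\zeta\yb}+i0\Big),&
L_b&=\ln\Big(1+\frac{x|u|^2}{\zeta\zb}\Big),\nonumber\\
R_a&=\ln\frac{\zb\,(x|u|^2-\zeta\yb-i0)}{x\yb\,|u-\zeta|^2},&
R_b&=\ln\frac{\yb\,(x|u|^2+\zeta\zb)}{x\zb\,|u-\zeta|^2}.
\end{align}
Partial fractions now yield
\begin{align}
J^{+++}&=\frac{cL}{u^2}+\frac{1-u^*/u}{u-\zeta},&
J^{-++}&=\frac{R-l}{\zeta},\nonumber\\
J^{+-+}&=-\frac Lu+\frac{\zeta-c}{u-\zeta}\Big(\frac l\zeta-\frac Lu\Big),&
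J^{++-}&=-\frac Lu+\frac{(\zeta-c)R}{\zeta(u-c)}.
\end{align}

We insert these results in Eq.~(\ref{hgen}). Only the part of $h$ that is odd in $u$ survives in Eq.~(\ref{Mf}). We can therefore drop $cL/u^2$ and, after writing $c/(u-c)=-1+u/(u-c)$, the terms proportional to $R_a-R_b$ and to $l$. For $J^{+-+}$ the terms in $l$ cancel because $l_a+l_b=0$. The poles at $\xi=0$ cancel against the contact terms. Denoting by $h_i$ the result when boson $i$ is the minus one, we are left with
\begin{align}
h_+&=-2\xb\Big(1-\frac{u^*}{u}\Big)\int_0^1\frac{\zeta^3d\zeta}{u-\zeta},\label{hplus}\\
h_0&=\int_0^1d\zeta\left[(y^2+\yb^2)\frac{uR_b}{\zb+xu}+\zeta\zb(\yb-y)\frac{L_b}{xu}\right],\label{h0}\\
h_1&=\int_0^1\frac{\zeta\,d\zeta}{xu}\left[(y\xi-\yb^2)L_a+(\zb\xi-\zeta\yb)L_b
-\frac{\zeta(\yb^2+\xi^2)(L_a+L_b)}{x(u-\zeta)}\right],\label{h1}\\
h_2&=\xb\int_0^1d\zeta\left[(\zeta^2+\zb^2)\frac{uR_a}{\yb-xu}+\zeta\yb(\zeta-\zb)\frac{L_a}{xu}\right].\label{h2}
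\end{align}
Let $\hat h_i(x)=h_i(x;u)-h_i(x;-u)$. The exchange $1\leftrightarrow2$ sends $x\to\xb$ and $\kappa\to-\kappa$, and it leaves $\hat h_i/\kappa$ otherwise unchanged. With the signs ordered as $(0,1,2)$, the amplitudes are
\begin{align}
{\cal A}^{+++}&=2(u-u^*)\left[1+u^2\ln(1-u^{-2})\right],&
{\cal A}^{-++}&=\hat h_0(x)+\hat h_0(\xb),\nonumber\\
{\cal A}^{+-+}&=\hat h_1(x)+\hat h_2(\xb),&
{\cal A}^{++-}&=\hat h_2(x)+\hat h_1(\xb).
\label{helicities}
\end{align}

These expressions admit a stringent check. For $|u|\ll1$ we have $L\to-|u|^2/(\zeta c)$, $R_a\to\ln[\zb/(x\zeta)]-i\pi$ and $R_b\to\ln[\yb/(x\zeta)]$, so that
\begin{gather}
\tfrac12\hat h_0\to xu^*+u\int_0^1d\zeta\,\frac{y^2+\yb^2}{\zb}\ln\frac{\yb}{x\zeta},\qquad
\tfrac12\hat h_1\to u^*,\nonumber\\
\tfrac12\hat h_2\to u\,\xb\int_0^1d\zeta\,\frac{\zeta^2+\zb^2}{\yb}\Big(\ln\frac{\zb}{x\zeta}-i\pi\Big).
\end{gather}
In the first integral we use $y^2+\yb^2=x^2+\xb^2-2\xb\zb(y-x)$. The dilogarithms cancel in the sum over $x\leftrightarrow\xb$, by the inversion formula. The result is
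\be
\tfrac12\left({\cal A}^{+++},{\cal A}^{-++},{\cal A}^{+-+},{\cal A}^{++-}\right)\to
\left(u-u^*,\ u^*+M_su,\ u^*+M_t(\xb)u,\ u^*+M_t(x)u\right),
\label{linear}
\ee
where
\begin{align}
M_s&=1+(\xb-x)\ln\frac x\xb+\frac{x^2+\xb^2}{2}\Big(\ln^2\frac x\xb+\pi^2\Big),\nonumber\\
M_t(x)&=1+\frac{1+x}{\xb}(\ln x+i\pi)+\frac{1+x^2}{2\xb^2}\ln x\,(\ln x+2i\pi).
\end{align}
At first order the field supplies a single photon, so these coefficients must be the massless light-by-light amplitudes. Indeed, $1$, $-M_s$ and $-M_t$ coincide with $M_{--++}=M_{-+++}$, $M_{++++}$ and $M_{+--+}$ in Eq.~(2.5) of Ref.~\cite{Bern}, for $t/s=-x$. The agreement includes the rational and the absorptive parts.

We also need the behavior of the amplitudes over the whole $u$ plane, for $x$ away from 0 and 1. Each integrand in Eqs.~(\ref{h0})--(\ref{h2}) contains logarithms and at most one simple pole in $\zeta$. The distance of this pole from the real axis is proportional to $|{\rm Im}\,u|$. Moreover, $\int d\zeta\,|L_{a,b}|=O(|u|^2\ln|u|)$ at small $u$. Hence, for bounded $u$, each $\hat h_i$ is $O(|u|)$ up to powers of $\ln|{\rm Im}\,u|$. At large $u$ we have $R_{a,b}=l_{a,b}+O(1/|u|)$. Each $h_i$ then equals a constant, which drops out of $\hat h_i$, plus $O(\ln|u|/|u|)$. The amplitude ${\cal A}^{+++}$ obeys the same estimates by inspection. Therefore
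\be
\int\frac{d^2u}{|u|^2}\,|{\cal A}(x;u)|^2<\infty
\label{finite}
\ee
for every helicity configuration. No quark mass is needed to make the probability finite.

\section{Magnetic impulse and pulse duration from the nuclear charges}\label{IV}

A charge $e$ that passes at a distance $r$ with constant velocity gives $\int eB\,dt=2\aem/r$, as follows from the Li\'enard-Wiechert field. This is a two-dimensional Coulomb law. For an axially symmetric nucleus, only the charge inside the cylinder of radius $r$ therefore contributes. We take two uniform spheres of charge $Z$ and radius $r_A$, each at a distance $b/2$ from the origin, and include both spectators and participants. Keeping the half of the pulse with $t>0$, as in Ref.~\cite{Ayala19}, we obtain for $b<2r_A$
\be
Q(b)=\frac{4Z\aem}{b}\left[1-\Big(1-\frac{b^2}{4r_A^2}\Big)^{3/2}\right]<2.05\,\frac{Z\aem}{r_A}.
\label{Qb}
\ee
Notice that $Q$ does not depend on the collision energy. For Au+Au, with $r_A=6.38$ fm, it is 18, 30 and 35 MeV at $b=4.5$, 8 and 10.5 fm, and it never exceeds 37 MeV. For Cu+Cu, with $r_A=3.9$ fm, the maximum is 22 MeV.

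At $\sqrt{s_{NN}}=200$ GeV the duration of the pulse is set by the Lorentz-contracted radius, $\tau\approx0.06$ fm. For $\omega_0=1$ GeV, Eq.~(\ref{lambda}) then gives $\lambda\lesssim0.02$. Even the largest field quoted in Ref.~\cite{Ayala19}, $eB=5m_\pi^2$, sustained for 0.2 fm, gives only $\lambda\approx0.1$. The short-pulse limit thus applies in every centrality class. For comparison, Ref.~\cite{Ayala26} holds $eB=3m_\pi^2$ constant for 1.5 fm. This amounts to $Q\approx0.44$ GeV, twelve times the maximum of Eq.~(\ref{Qb}).

\section{Results}\label{V}

We first consider all the photons that the free gluon gas emits in a short pulse, for massless quarks. The amplitudes in Eq.~(\ref{helicities}) depend on the field and on $\bm\kappa$ only through $u$. For any $Q\cos\phi\neq0$ we can use $u$, defined for unit charge, as the integration variable in Eq.~(\ref{W}). Since $d^2\kappa/\kappa^2=d^2u/|u|^2$,
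\be
W(x)=\frac{\aem\as^2}{4\pi^4}\,x\xb\,w(x),\qquad
w(x)=\sum_{\rm pol}\int\frac{d^2u}{|u|^2}\Big|\sum_fq_f{\cal A}(x;q_fu)\Big|^2 .
\label{Wtotal}
\ee
The function $w(x)$ is finite by Eq.~(\ref{finite}) and nonzero by Eq.~(\ref{linear}). It contains no reference to the field. Consequently, the yield in Eq.~(\ref{yield}) does not depend on the strength, shape or direction of the pulse, and
\be
v_2(\omega)=0
\ee
at every photon energy. The centrality enters only through ${\cal V}$ and $n$. The field fixes the typical opening momentum, $\kappa\sim Q|\cos\phi|$, but not the number of photons. This result cannot be obtained at any finite order in the field, since already the first-order term of Eq.~(\ref{Wtotal}) diverges at small $\kappa$.

The result is the short-pulse limit of the model of Ref.~\cite{Ayala19}, but it should not be read as a prediction for the data. It requires $m\ll|q_f|Q$. It is also dominated by formation times of order $\omega_0/Q^2$, which exceed 100 fm for $\omega_0=1$ GeV. The gluons can be regarded as free only during the pre-equilibrium stage, whose duration we call $T$.

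We therefore turn to the photons formed within that time, which we define by $\nu>1/T$. For these photons $|u|^2\lesssim Q^2T/\omega_c$. When this is small, the amplitude is linear in the field, and no assumption on $\tau$ is needed. Any profile ${\bf Q}_f(t)$ is a superposition of steps, and a step at time $t$ multiplies Eq.~(\ref{G}) by $e^{i\nu t}$. The amplitude for an arbitrary pulse is thus Eq.~(\ref{linear}) with
\be
u\to q_f(\tilde K_1+i\tilde K_2)/\kappa,\qquad u^*\to q_f(\tilde K_1-i\tilde K_2)/\kappa .
\ee
The interference between these two terms vanishes on integration over the direction of $\bm\kappa$. We add the eight polarization states and use $d^2\kappa=2\pi x\xb\omega_0\,d\nu$. With $\sum_fq_f^2=2/3$ for $f=u,d,s$, we find
\be
\frac{dW}{d\nu}=\frac{4\aem\as^2}{9\pi^3\omega_0}\,H(x)\,\frac{|\tilde{\bf K}(\nu)|^2}{\nu^2},\qquad
H(x)=5+M_s^2+|M_t(x)|^2+|M_t(\xb)|^2 .
\label{dWdnu}
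\ee
This has the equivalent-photon form, and it also checks the normalization of Eq.~(\ref{W}) against the cross section of Ref.~\cite{Bern}. Quark masses are negligible here if $m^2\ll\omega_0/T$. Otherwise the massive amplitudes of Ref.~\cite{Karplus} must be used in $H$.

Inserting Eqs.~(\ref{force}) and (\ref{dWdnu}) in Eq.~(\ref{yield}), the spectrum is
\begin{align}
\omega\frac{dN_T}{d^3q}={}&\frac{\aem\as^2{\cal V}}{36\pi^6}
\int_{1/T}^\infty\frac{d\nu}{\nu^2}\,|e\tilde B(\nu)|^2\left[1+\cos2\phi\,\langle\cos2\nu z\rangle\right]\nonumber\\
&\times\int dx\,H(x)\left\{\frac12n(x\omega)\,n(\xb\omega)
+\frac1{x^2}\,n\!\left(\frac\omega x\right)\left[1+n\!\left(\frac{\xb\omega}{x}\right)\right]\right\},
\label{hardyield}
\end{align}
where the angular brackets denote the average over the volume. Notice that the field and the gluon distribution appear in separate factors. The shape of the spectrum is thus independent of the pulse, and $v_2$ is independent of $\omega$ and $n$. If the field is evaluated at $z=0$, as in Ref.~\cite{Ayala19}, then
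\be
v_2=\tfrac12
\ee
for any pulse shape. For a gas extended along the beam, the electric field can only reduce $|v_2|$. For $\tau\ll T$ the integral over $\nu$ at $z=0$ equals $Q^2T(1+\cos2\phi)$, so that the centrality dependence is given by ${\cal V}Q^2(b)$ at fixed $n$.

Since $|e\tilde B(\nu)|\leq Q$, Eq.~(\ref{dWdnu}) also provides a bound that holds for all pulse shapes. The azimuthal average of the probability obeys
\be
W_T(x)\leq\frac{2\aem\as^2}{9\pi^3}\,H(x)\,\frac{Q^2T}{\omega_0}.
\ee
We now count the photons with $\omega>\omega_m$ per unit rapidity $Y$, for a gas with $n\leq n_0$. In both channels $\omega_0\geq\omega_m$. The gluon multiplicity is $dN_g/dY=16{\cal V}(2\pi)^{-2}\int dp\,p^2n(p)$, and we define $\bar H=\int_0^1H\,dx$. For splitting we change variable to $p=\omega/x$ and use $1+n\leq1+n_0$, which gives a factor $(1+n_0)\bar H$. For fusion we use the symmetry in $x\leftrightarrow\xb$ to restrict to $x>1/2$, bound $n(\xb\omega)$ by $n_0$, and change variable to $p=x\omega$. Since $x^{-3}\leq8$, this gives at most $4n_0\bar H$. Adding the two,
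\be
\frac{dN_T}{dY}\bigg|_{\omega>\omega_m}\leq(1+5n_0)\,\frac{\bar H\aem\as^2}{72\pi^3}\,\frac{Q^2T}{\omega_m}\,\frac{dN_g}{dY}.
\label{bound}
\ee
The volume and the shape of the gluon distribution have dropped out. The constant $\bar H$ is fixed by the high-energy light-by-light cross section, $\sigma=\bar H\aem^4/(\pi s)$. The known value $\sigma\approx4.7\,\aem^4/(s/4)$~\cite{BLP} gives $\bar H\approx60$.

To compare with experiment we take $\as=0.3$ and $T=0.5$ fm from Ref.~\cite{Ayala19}, together with $Q=37$ MeV and $\omega_m=1$ GeV. Equation~(\ref{bound}) becomes
\be
\frac{dN_T}{dY}\bigg|_{\omega>1\,{\rm GeV}}\lesssim6\times10^{-8}\,(1+5n_0)\,\frac{dN_g}{dY}.
\ee
An occupation $n_0=10$ and $dN_g/dY=10^3$ are generous values for the 20--40\% centrality class. They give $3\times10^{-3}$, or $10^{-2}$ if $T=1.5$ fm. The excess over scaled $p+p$ collisions that PHENIX measures in this range is a few tenths of a photon per unit rapidity~\cite{PHENIXyield}. Because $1/T$ is not much smaller than the energies involved, the small-angle approximation makes these numbers order-of-magnitude estimates.

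There is no conflict with the much larger yields of Ref.~\cite{Ayala26}. Besides the larger impulse, that work uses far more gluons. Its isotropic distribution, $n=\eta/(e^{p/\Lambda_s}-1)$, contains $1.95\,\eta\Lambda_s^3{\cal V}$ gluons. For the parameters and the volume used there, this is between $2\times10^5$ and $4.5\times10^5$.

\section{Summary and conclusions}\label{VI}

We have computed the photon yield and $v_2$ from gluon fusion and splitting with the time dependence of the field included in the quark loop. A sum of constant-field rates requires $Q\sqrt{\tau/\omega_0}\gg1$, whereas this parameter is at most about 0.1 at RHIC for energies of 1 GeV and above. In the short-pulse limit we obtained all the massless helicity amplitudes to all orders in the field. Their first-order terms reproduce light-by-light scattering.

The total yield from a gas of free gluons is then independent of the field and has no elliptic flow. The photons formed during the pre-equilibrium stage are anisotropic, with $v_2$ up to $1/2$, but their number is limited by Eq.~(\ref{bound}). With the impulse that the nuclei deliver and a realistic number of gluons, they fall short of the measured excess by about two orders of magnitude.

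The calculation has several limitations. The gluons are free and are present before the pulse, as the use of on-shell states implies. The condition $\nu>1/T$ is a kinematic selection, and the fate of the photons with longer formation times depends on rescattering in the medium, which we have not treated. Equation~(\ref{Qb}) neglects nuclear stopping, fluctuations and the electromagnetic response of the plasma. These effects would change $Q$ and $\tilde B(\nu)$, on which the yield depends quadratically. Finally, quark masses comparable to $Q$ are contained in Eq.~(\ref{Gstep}), but we have carried out its integrals only for $m=0$.

\end{document}
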